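\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{qu}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\Baire}{\IN^\IN}
\newcommand{\In}{\subseteq}
\newcommand{\mto}{\rightrightarrows}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\range}{\mathrm{range}}
\newcommand{\LPO}{\mathsf{LPO}}
\newcommand{\LLPO}{\mathsf{LLPO}}
\newcommand{\ACC}{\mathsf{ACC}}
\newcommand{\DIS}{\mathsf{DIS}}
\newcommand{\NON}{\mathsf{NON}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\NLIM}{\mathsf{NLIM}}
\newcommand{\NMAJ}{\mathsf{NMAJ}}
\newcommand{\Ch}{\mathsf{C}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\leqT}{\leq_{\mathrm{T}}}
\newcommand{\nleqT}{\nleq_{\mathrm{T}}}
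\newcommand{\leqW}{\leq_{\mathrm{W}}}
\newcommand{\nleqW}{\nleq_{\mathrm{W}}}
\newcommand{\lW}{<_{\mathrm{W}}}
\newcommand{\equivW}{\equiv_{\mathrm{W}}}
\newcommand{\leqSW}{\leq_{\mathrm{sW}}}
\newcommand{\equivSW}{\equiv_{\mathrm{sW}}}
\newcommand{\leqC}{\leq_{\mathrm{W}}^*}
\newcommand{\nleqC}{\nleq_{\mathrm{W}}^*}
\newcommand{\equivC}{\equiv_{\mathrm{W}}^*}

\title{Stashing Pentagons And Their Single-Valued Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brattka proved that stashing $\Sigma$ and parallelization $\Pi$ generate at most five Weihrauch degrees from a problem $f$, arranged in a pentagon. He also proved that several weak omniscience principles stash to the discontinuity problem $\DIS$, which parallelizes to the non-computability problem $\NON$. We strengthen these results. For Borel problems and topological Weihrauch reducibility, $f$ and $\Sigma f$ lie below the same single-valued Borel functions, and so do $\Pi f$, $\Sigma\Pi f$ and $\Pi\Sigma f$. Hence stashing is an order embedding on the degrees of Borel functions, and the Borel problems that stash to $\DIS$ are exactly those between $\DIS$ and $\LPO$. In the ordinary Weihrauch lattice, all problems between $\ACC_\IN^n$ and $\LPO^n$ have the same stashing. These stashings increase strictly with $n$, and each parallelizes to $\NON$. Conversely, a discontinuous first-order or single-valued problem $f$ has $\Pi\Sigma f$ topologically equivalent to $\NON$ only if it is topologically reducible to some $\LPO^n$. Finally, we answer Brattka's question on the non-majorization problem in the negative.
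\end{abstract}

\maketitle

\section{Introduction}

Weihrauch reducibility compares multi-valued problems by their uniform computational content; we follow the notation of the survey \cite{BGP21}. Every problem is strongly Weihrauch equivalent to a problem on Baire space. For such problems, $f\leqW g$ means that there are computable partial $K,H$ with $K(p)\in\dom(g)$ and $H\langle p,q\rangle\in f(p)$ for all $p\in\dom(f)$ and $q\in g(K(p))$. We write $f\leqSW g$ if $H$ needs only $q$. The \emph{topological} reducibilities $\leqC$ and $\leq_{\mathrm{sW}}^*$ allow continuous $K,H$. A separation for $\leqC$ is thus a separation for all four reducibilities.

For $q\in\Baire$, let $q-1$ be the finite or infinite word obtained by deleting all zeros and decreasing the other entries by one. In the \emph{completion} $\overline Y=Y\cup\{\bot\}$ of a represented space, $q$ names $\delta_Y(q-1)$ if this exists, and $\bot$ otherwise. Brattka \cite{Bra21} used completions to define a dual of parallelization.

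\begin{defi}[Parallelization and stashing]
Let $f:\In X\mto Y$ be a problem. The instances of $\Pi f$ and of $\Sigma f$ are the sequences $(x_m)$ in $\dom(f)$. The \emph{parallelization} $\Pi f$ asks for $(y_m)\in Y^\IN$ with $y_m\in f(x_m)$ for all $m$. The \emph{stashing} $\Sigma f$ asks for $(y_m)\in\overline Y^\IN$ with $y_m\in f(x_m)$ for at least one $m$.
\end{defi}

\begin{defi}[Some problems]
We identify $k$ with $\{0,\dots,k-1\}$.
\begin{enumerate}
\item $\LPO$: decide whether $p\in\Baire$ is the zero sequence.
\item $\Ch_k$: find an element of $k\setminus\range(p-1)$, given that there is one. We put $\LLPO:=\Ch_2$.
\item $\ACC_\IN$: find an element of $\IN\setminus\range(p-1)$, given $|\range(p-1)|\leq1$.
\item $\NLIM_\IN$: given a convergent sequence in $\IN$, find a number different from its limit.
\item $\DIS$: given $p$, find $q\neq\mathsf U(p)$. Here $\mathsf U:\In\Baire\to\Baire$ is a universal computable function, and every $q$ is allowed if $\mathsf U(p)$ is undefined.
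\item $\NON$: given $p$, find $q\nleqT p$.
\item $\WKL$: find a path through a given infinite binary tree.
\end{enumerate}
By $f^n$ we mean the $n$-fold parallel product, and $f^*$ is the coproduct of all $f^n$. We take $\LPO^0$ to be a constant function.
\end{defi}

Our starting points are the following results of Brattka \cite[Propositions~2.2 and~3.2, Theorems~1.11 and~1.12]{Bra21}.

\begin{fact}[Pentagons]\label{fact:pentagon}
For all four reducibilities, $\Pi$ is a closure operator and $\Sigma$ is an interior operator. Iterating them on $f$ yields, up to $\equivSW$, only $f$, $\Sigma f$, $\Pi f$, $\Pi\Sigma f$ and $\Sigma\Pi f$. Moreover,
\[\Sigma f\leqSW\Pi\Sigma f\leqSW\Sigma\Pi f\leqSW\Pi f.\]
\end{fact}

\begin{fact}[Discontinuity and non-computability]\label{fact:DIS}
$\DIS\equivSW\Sigma\ACC_\IN\equivSW\Sigma\LLPO\equivSW\Sigma\LPO$ and $\Pi\DIS\equivSW\NON$.
\end{fact}

Fact~\ref{fact:DIS} shows that stashing can discard a lot of information. It does not say which information survives, nor which other problems stash to $\DIS$ or lead to $\NON$. The weakest problem with a stashing beyond $\DIS$ identified in \cite{Bra21} is $\NLIM_\IN$.

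By a \emph{function} we always mean a single-valued $g:\In\Baire\to\Baire$; natural number values are coded as constant sequences. A problem on Baire space is \emph{Borel} if its domain and graph are Borel sets. We use this term also for problems that are topologically equivalent to such a problem. Our main theorem, proved in Sections~\ref{sec:game} and~\ref{sec:parallel}, says that Borel functions can tell apart at most two groups of vertices in a pentagon (Figure~\ref{fig:pentagon}).

\begin{thm}[Single-valued bounds]\label{thm:main}
Let $f$ be a Borel problem and $g$ a Borel function. Then:
\begin{enumerate}
\item $\Sigma f\leqC g\iff f\leqC g$,
\item $\Pi\Sigma f\leqC g\iff\Sigma\Pi f\leqC g\iff\Pi f\leqC g$.
\end{enumerate}
In $\mathsf{ZF+DC+AD}$, part (1) holds for all problems $f$ and all functions $g$.
\end{thm}

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.6]
\node[fill=orange!30] (f) at (-1,0) {$f$};
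\node[fill=orange!30] (s) at (-0.3,-0.95) {$\Sigma f$};
\node[fill=blue!20] (p) at (-0.3,0.95) {$\Pi f$};
\node[fill=blue!20] (sp) at (0.9,0.59) {$\Sigma\Pi f$};
\node[fill=blue!20] (ps) at (0.9,-0.59) {$\Pi\Sigma f$};
\draw[thick] (f)--(p)--(sp)--(ps)--(s)--(f);
\end{tikzpicture}
\caption{Vertices of equal colour lie below the same Borel functions.}
\label{fig:pentagon}
\end{figure}

The theorem becomes false if $g$ may be multi-valued, if $\leqC$ is replaced by $\leqW$, or, in $\mathsf{ZFC}$, if $f$ is arbitrary (Proposition~\ref{prop:sharp}). It turns the first half of Fact~\ref{fact:DIS} into an exact characterization, and it does the same for every Borel function in place of $\LPO$.

\begin{cor}[Fibres of stashing]\label{cor:fibre}
Let $f$ be a Borel problem and $g$ a Borel function. Then $\Sigma f\leqC\Sigma g\iff f\leqC g$, and
\[\Sigma f\equivC\Sigma g\iff\Sigma g\leqC f\leqC g.\]
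In particular, $\Sigma f\equivC\DIS\iff\DIS\leqC f\leqC\LPO$.
\end{cor}

In Sections~\ref{sec:products} and~\ref{sec:levels} we show that Fact~\ref{fact:DIS}, read with $\equivW$, is the case $n=1$ of an infinite family of results in the ordinary Weihrauch lattice.

\begin{thm}[Finite products]\label{thm:products}
Let $n\geq1$ and $\ACC_\IN^n\leqW f\leqW\LPO^n$. This applies, for instance, to $f=\LLPO^n$ and $f=\Ch_{n+1}$. Then
\[\Sigma f\equivW\Sigma(\LPO^n)\quad\text{and}\quad\Pi\Sigma f\equivW\NON.\]
Moreover, $\DIS\equivW\Sigma\LPO\lW\Sigma(\LPO^2)\lW\Sigma(\LPO^3)\lW\dots\lW\NON$.
\end{thm}

A problem is \emph{first-order} if it has type $\In\Baire\mto\IN$, and \emph{finite-valued} if it has type $\In\Baire\mto k$ for some $k\in\IN$. It has \emph{finite level} if it is $\leqC\LPO^n$ for some $n$. The next theorem, proved in Section~\ref{sec:levels}, needs no definability assumption.

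\begin{thm}[Phase transitions]\label{thm:phase}
Let $f$ be a first-order problem or a function.
\begin{enumerate}
\item $\Sigma f\equivC\DIS$ if and only if $f$ is discontinuous and $f\leqC\LPO$.
\item $\Pi\Sigma f\equivC\NON$ if and only if $f$ is discontinuous and has finite level.
\item If $f$ is finite-valued or a function, then $\Sigma f\leqC\WKL$ if and only if $f$ has finite level.
\end{enumerate}
\end{thm}

We also find the weakest first-order problem whose stashing is not below $\DIS$ (Corollary~\ref{cor:least}). In Section~\ref{sec:NMAJ} we answer Question~6.4 of \cite{Bra21}.

Several earlier ideas enter the proofs. Nobrega and Pauly \cite{NP19} described lower cones in the Weihrauch lattice by games. Such games were used by Brattka \cite{Bra23} to show that $\DIS$ is the least discontinuous problem under determinacy, and by Pauly and Sold\`a \cite{PS24} to show that $\ACC_\IN$ is the least discontinuous first-order problem. Mourad \cite{Mou26} studies a transfinite hierarchy between these two problems; his superscripts on $\ACC_\IN$ count attempts and do not denote products. The work closest to Theorem~\ref{thm:main}(2) is that of Lutz \cite{Lut23}, who derives weak versions of the Solecki dichotomy and its higher analogues from join theorems and determinacy. The case $f=\LPO$ of Theorem~\ref{thm:main}(2) is essentially that weak dichotomy, and the last step of our proof is his argument. Levels of discontinuity go back to Hertling \cite{Her96}; see \cite{Pau10} for multi-valued problems. Other borrowed techniques are credited where they are used.

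\section{Stashing and the Reduction Game}\label{sec:game}

This section contains the proof of Theorem~\ref{thm:main}(1). We begin with notation that will be used throughout.

Let $f$ be a problem on Baire space. An instance of $\Sigma f$ is a tuple $p=\langle x_0,x_1,\dots\rangle$ with $p\langle m,j\rangle=x_m(j)$. Since $\langle m,j\rangle\geq j$, the prefix $p|_s$ is determined by the prefixes $x_m|_s$. A name $\langle q_0,q_1,\dots\rangle$ of an output describes the finite or infinite words $q_m-1$. It is a solution if $q_m-1\in f(x_m)$ for some $m$.

Suppose that continuous $K,H$ reduce $\Sigma f$ to a problem $g$. Then there are monotone word functions $\kappa$ and $h_m$ such that $K(p)=\sup_s\kappa(p|_s)$ and such that
\[H_m(p,q):=\sup_s h_m(p|_s,q|_s)\]
is the $m$-th word described by $H\langle p,q\rangle$. To refute the reduction, it suffices to find an instance $p=\langle x_0,x_1,\dots\rangle$ and a $q\in g(K(p))$ with $H_m(p,q)\notin f(x_m)$ for all $m$.

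A sequence $a$ of pairs of finite words codes a partial function $\Psi_a$ as follows. We put $\Psi_a(q)=y$ if the words $u$ with $(v,u)\in\range(a)$ for some prefix $v$ of $q$ are all prefixes of $y$ and have unbounded length. The map $(a,q)\mapsto\Psi_a(q)$ is computable. The following game is a variant of those in \cite{NP19,Lut23}.

\begin{defi}[Reduction game]
Let $f$ be a problem on Baire space and $g$ a function. In round $t$ of the game $G(f,g)$, Player~I plays a number $x(t)$. Then Player~II plays a number $z(t)$ and a pair of words $a(t)$. Player~II wins if $x\notin\dom(f)$, or if $\Psi_a(g(z-1))$ exists and belongs to $f(x)$.
\end{defi}

\begin{lem}[Winning strategies]\label{lem:game}
If Player~II has a winning strategy in $G(f,g)$, then $f\leqC g$. If $f$ and $g$ have Borel domains and graphs, then $G(f,g)$ is determined.
\end{lem}
\begin{proof}
A strategy gives $z$ and $a$ as continuous functions of $x$. If it is winning, then $K(x):=z-1$ and $H\langle x,q\rangle:=\Psi_a(q)$ form a reduction. Under the second hypothesis $g$ is Borel measurable, so the payoff set is Borel and Borel determinacy \cite{Mar75} applies.
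\end{proof}

A function returns a single answer. This allows Player~I to defeat all components of an alleged solution of $\Sigma f$ at once.

\begin{prop}[Simultaneous plays]\label{prop:simul}
If Player~I has a winning strategy in $G(f,g)$, then $\Sigma f\nleqC g$.
\end{prop}
\begin{proof}
Let $\tau$ be such a strategy, and suppose that $K,H$ witness $\Sigma f\leqC g$. Fix an enumeration $v_0,v_1,\dots$ of all finite words with $|v_t|\leq t$. We run one play for each $m\in\IN$. In play $m$, Player~I follows $\tau$ and produces $x_m$. Put $p:=\langle x_0,x_1,\dots\rangle$.

After Player~I has moved in round $t$ of all plays, $p|_{t+1}$ is known. In play $m$, Player~II answers with
\[a_m(t):=\bigl(v_t,\,h_m(p|_{|v_t|},v_t)\bigr).\]
The number $z(t)$ is the same in all plays. It is $1$ plus the first symbol of $\kappa(p|_{t+1})$ not yet transmitted, or $0$ if there is no such symbol. This defines all plays by recursion on $t$.

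Since $\tau$ is winning, every $x_m$ lies in $\dom(f)$. Hence $p\in\dom(\Sigma f)$ and $z-1=K(p)\in\dom(g)$. Let $q:=g(K(p))$. By the choice of $K,H$ there is an $m$ with $H_m(p,q)\in f(x_m)$. For this $m$ we have $\Psi_{a_m}(q)=H_m(p,q)$. So Player~II wins play $m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and Corollary~\ref{cor:fibre}]
If $f\leqC g$, then $\Sigma f\leqC f\leqC g$. If $\Sigma f\leqC g$, then Player~I has no winning strategy in $G(f,g)$. By determinacy Player~II has one, and so $f\leqC g$.

For the corollary, $\Sigma f\leqC\Sigma g$ implies $\Sigma f\leqC g$ and hence $f\leqC g$. The converse is monotonicity. Since $\Sigma$ is an interior operator, $\Sigma g\leqC\Sigma f$ is equivalent to $\Sigma g\leqC f$. This gives the second equivalence, and the last one is its case $g=\LPO$.
\end{proof}

Thus stashing is an order embedding on the topological degrees of Borel functions. In contrast, even $f\mapsto(\Sigma f,\Pi f)$ fails to be injective on Weihrauch degrees of multi-valued problems \cite[Corollary~7.11]{Bra21}.

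We now check that the hypotheses of Theorem~\ref{thm:main} are needed. Single-valuedness is needed because $\Sigma\LPO\leqW\LLPO$ and $\Pi\Sigma\LPO\leqW\WKL$, whereas $\LPO\nleqC\WKL$ (see \cite{BGP21}). The other two hypotheses are covered by the next result. Its first part uses the semirecursive sets of Jockusch \cite{Joc68}.

\begin{prop}[Necessity of the hypotheses]\label{prop:sharp}
Let $g$ be a function.
\begin{enumerate}
\item There is a Borel function $f$ such that $\Sigma f$ is computable and $f\nleqW g$.
\item In $\mathsf{ZFC}$ there is a problem $f$ such that $\Sigma f$ is computable and $f\nleqC g$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) For $\rho\in\mathbb R$, let $f_\rho$ decide whether a rational number, given by a natural number code, is less than $\rho$. Given two rationals $x\leq x'$, one of the answers ``$x<\rho$'' and ``$x'\geq\rho$'' is correct. So $\Sigma f_\rho$ is computable. There are only countably many computable reductions, and each reduces at most one $f_\rho$ to $g$.

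(2) Let $(F_\xi)_{\xi<2^{\aleph_0}}$ list the partial maps $x\mapsto H\langle x,g(K(x))\rangle$, where $K,H$ are given by monotone word functions. Recursively choose distinct $a_\xi\in\Baire$ such that no $F_\eta(a_\eta)$ with $\eta<\xi$ equals $0a_\xi$ or $1a_\xi$. Let $f(a_\xi):=\Baire\setminus\{F_\xi(a_\xi)\}$ if $F_\xi(a_\xi)$ exists, and $f(x):=\Baire$ in all other cases. Then $f\nleqC g$.

For all $x_0,x_1$ we have $0x_1\in f(x_0)$ or $1x_0\in f(x_1)$. Otherwise $x_0=a_\xi$ and $x_1=a_\eta$ with $F_\xi(a_\xi)=0a_\eta$ and $F_\eta(a_\eta)=1a_\xi$. This is impossible for $\xi=\eta$, and it contradicts the choice of the later point for $\xi\neq\eta$. Hence $\Sigma f$ is computable.
\end{proof}

\section{The Three Parallelizable Vertices}\label{sec:parallel}

Part (2) of Theorem~\ref{thm:main} is not a formal consequence of part (1), since $g$ need not be parallelizable. We will interpolate a transfinite Turing jump between $\Pi f$ and $g$. We use the join theorem of Shore and Slaman \cite{SS99} in the relativized form given in \cite[Section~2.2]{Kih15}.

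\begin{fact}[Shore and Slaman]\label{fact:SS}
Let $s,b\in\Baire$, and let $\alpha\geq1$ be an ordinal computable in $s$. If $b\nleqT s^{(\beta)}$ for all $\beta<\alpha$, then there is a $y\geq_{\mathrm T}s$ with $y^{(\alpha)}\leqT\langle y,b\rangle$.
\end{fact}

Let $\Phi_e$ denote the $e$-th Turing functional. If a partial function on Baire space is computable relative to $y$, then from $y$ and an index we can compute an $a$ such that $\Psi_a$ extends it. We call $a$ a \emph{code} of the function.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By Fact~\ref{fact:pentagon} it suffices to show that $\Pi\Sigma f\leqC g$ implies $\Pi f\leqC g$. Let $K,H$ witness the hypothesis. We may assume that $\dom(f)$, and hence $\dom(g)$, is non-empty.

As $g$ is Borel, there are an oracle $w$ and a $w$-computable ordinal $\gamma$ such that $g(x)$ is uniformly computable from $\langle x,w\rangle^{(\gamma)}$. For $\beta\leq\gamma$ put $\J_\beta(x):=\langle x,w\rangle^{(\beta)}$, using a fixed $w$-computable presentation of $\gamma$. These are Borel functions. If $y\geq_{\mathrm T}w$ and $x\leqT y$, then $\J_\beta(x)\leqT y^{(\beta)}$, uniformly in an index for $x\leqT y$. In particular, $\Pi\J_\beta\leqC\J_\beta$.

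We have $\Sigma f\leqC g\leqC\J_\gamma$, so $f\leqC\J_\gamma$ by part (1). Let $\alpha\leq\gamma$ be least with $f\leqC\J_\alpha$. Then $\Pi f\leqC\J_\alpha$, and it remains to prove $\J_\alpha\leqC g$. This is clear for $\alpha=0$, so let $\alpha\geq1$.

Suppose that $\J_\alpha\nleqC g$. By Lemma~\ref{lem:game}, Player~I has a winning strategy $\tau$ in $G(\J_\alpha,g)$. By minimality of $\alpha$, Player~I also has a winning strategy $\tau_\beta$ in $G(f,\J_\beta)$ for each $\beta<\alpha$. Choose $s\in\Baire$ that computes $w$, $K$, $H$, $\tau$ and the family $(\tau_\beta)_{\beta<\alpha}$.

\emph{Step 1: a hard instance.} An instance of $\Pi\Sigma f$ is an array of instances of $f$, and a solution must contain a correct entry in every row. We index the rows, $w$-computably, by the pairs $(\beta,e)$ with $\beta<\alpha$ and $e\in\IN$. Let $F_{\beta,e,m}$ be the partial computable function that sends $q$ to the word described by $\Phi_e(q)$ in row $(\beta,e)$ and column $m$, provided that this word is infinite. Let $x_{\beta,e,m}$ be the answer of $\tau_\beta$ when Player~II plays a code of $F_{\beta,e,m}$ and the sequence $z$ with $z(t)=s(t)+1$.

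The array $p$ of all $x_{\beta,e,m}$ is computable in $s$. Since the $\tau_\beta$ are winning, $p$ is an instance of $\Pi\Sigma f$, and $F_{\beta,e,m}(\J_\beta(s))$ is never an element of $f(x_{\beta,e,m})$. So $\Phi_e(\J_\beta(s))$ has no correct entry in row $(\beta,e)$. As $\J_\beta(s)\equiv_{\mathrm T}s^{(\beta)}$, no name of a solution of $p$ is computable in $s^{(\beta)}$ for any $\beta<\alpha$.

\emph{Step 2: defeating $\tau$.} Put $b:=g(K(p))$. Then $H\langle p,b\rangle\leqT\langle s,b\rangle$ names a solution of $p$. Hence $b\nleqT s^{(\beta)}$ for all $\beta<\alpha$. Fact~\ref{fact:SS} yields a $y\geq_{\mathrm T}s$ with $y^{(\alpha)}\leqT\langle y,b\rangle$.

We finish as in \cite{Lut23}. For $e\in\IN$, let $a_e$ be a code of $q\mapsto\Phi_e\langle y,q\rangle$, computed uniformly from $y$. Let $x_e$ be the answer of $\tau$ when Player~II plays $a_e$ and the sequence $z$ with $z(t)=K(p)(t)+1$. Then $x_e\leqT y$ uniformly in $e$. So there is a computable $\theta:\IN\to\IN$ with $\Phi_{\theta(e)}\langle y,b\rangle=\J_\alpha(x_e)$ for all $e$. The recursion theorem gives an $e$ with $\Phi_e=\Phi_{\theta(e)}$. For this $e$,
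\[\Psi_{a_e}(g(z-1))=\Phi_e\langle y,b\rangle=\J_\alpha(x_e).\]
So Player~II wins a play against $\tau$, a contradiction.
\end{proof}

\section{Finite Products of Omniscience Principles}\label{sec:products}

Here we prove the equivalences in Theorem~\ref{thm:products}. The main step is a reduction in which $\ACC_\IN^n$ selects one of infinitely many candidates, each of which tries to solve some component of $\Sigma(\LPO^n)$. A candidate whose guesses have all been refuted passes its components on to later candidates. This resembles the box promotion method from the theory of strong jump-traceability \cite{CDG08}.

\begin{prop}[Stashing of $\LPO^n$]\label{prop:boxes}
$\Sigma(\LPO^n)\leqW\ACC_\IN^n$ for all $n\geq1$.
\end{prop}
\begin{proof}
With $\ACC_\IN^n$ we can find a number outside any enumerated set $S\In\IN$ with $|S|\leq n$. Indeed, identify $\IN$ with $\IN^n$, and let the $i$-th instance exclude the $i$-th coordinate of the $i$-th element of $S$. It therefore suffices to enumerate such a set $S$ from the input, and to compute a solution from the input and any $v\notin S$.

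We index the components of the input by \emph{boxes}
\[b=(w;d_1,\dots,d_n)\in\IN\times\{1,\dots,n\}^n.\]
Each box holds $n$ sequences. Let $c_b\leq n$ be the number of those that are non-zero. The relation $c_b\geq j$ is c.e.\ in the input. To \emph{guess $j$ in $b$} means to wait until $j$ of the sequences are seen to be non-zero, and then to answer that exactly these are non-zero. The answer is correct if $c_b=j$.

\emph{Construction.} For $j\leq n$ we enumerate a set $V_j\In\IN$. When $v$ enters $V_j$, it receives a finite set $B_j(v)$ of boxes. We start with
\[V_0:=\IN,\qquad B_0(v):=\{v\}\times\{1,\dots,n\}^n.\]
For $j<n$, let $u^j_0,u^j_1,\dots$ be an enumeration without repetitions of those $v\in V_j$ that satisfy $c_b\geq j+1$ for all $b\in B_j(v)$. This \emph{$j$-th queue} may be finite or empty. Put $V_{j+1}:=\{u^j_i:i\geq1\}$. For $v=u^j_i$ with $i\geq1$, let $B_{j+1}(v)$ consist of all boxes $b=(w;d_1,\dots,d_n)$ with
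\[d_{j+1}\leq i,\qquad b\in B_j(u^j_{i-d_{j+1}}),\qquad b\notin B_0(v)\cup\dots\cup B_j(v).\]
Let $S$ consist of the first elements $u^j_0$ of the non-empty queues. Then $|S|\leq n$, and everything is effective in the input.

By construction $V_0\supseteq\dots\supseteq V_n$, and $c_b\geq j$ for $b\in B_j(v)$. For fixed $v$, the sets $B_j(v)$ are pairwise disjoint. For fixed $j$ they are pairwise disjoint as well. This follows by induction, because the owner of $b$ at level $j$ and the number $d_{j+1}$ determine its owner at level $j+1$.

\emph{Claim.} Let $j\leq n$, $v\in V_j$ and $X\In V_j\setminus\{v\}$ with $|X|\leq n-j$. For all $d_{j+1},\dots,d_n\in\{1,\dots,n\}$ there is a $b\in B_j(v)$ that ends with these coordinates and lies in no $B_l(x)$ with $x\in X$ and $l\leq j$.

For $j=0$ take $b=(v;d_1,\dots,d_n)$. For the step from $j$ to $j+1$, let $v=u^j_i$ with $i\geq1$, let $X\In V_{j+1}\setminus\{v\}$ with $|X|\leq n-j-1$, and let $d_{j+2},\dots,d_n$ be given. There is a $d$ with $1\leq d\leq\min(i,n)$ and $u:=u^j_{i-d}\notin X$. If $i\leq n$, take $d=i$, since $u^j_0\notin V_{j+1}$. If $i>n$, use $|X|<n$.

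Apply the induction hypothesis to $u$, the set $X\cup\{v\}$ and the coordinates $d,d_{j+2},\dots,d_n$. We obtain a box $b\in B_j(u)$ that lies in no $B_l(x)$ with $x\in X\cup\{v\}$ and $l\leq j$. Hence $b\in B_{j+1}(v)$. By disjointness, $b\notin B_{j+1}(x)$ for $x\in X$. This proves the claim.

\emph{The solution.} Given $v\notin S$, whenever $v$ enters a set $V_j$ we guess $j$ in all boxes of $B_j(v)$. No box receives two guesses, and boxes without a guess receive $\bot$. This is computable, since names in a completion may wait indefinitely.

Let $j$ be largest with $v\in V_j$. If $j<n$, then $v$ is not in the $j$-th queue, because $v\notin S\cup V_{j+1}$. So some $b\in B_j(v)$ has $c_b=j$. If $j=n$, then $B_n(v)\neq\emptyset$ by the claim, and each of its boxes has $c_b=n$. In both cases one guess is correct.
\end{proof}

The next proof follows the pattern of the nonspeedup theorem \cite{BGGO93}. It ends with the classical argument that a c.e.\ tree of bounded width has only computable paths \cite{Cha76}.

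\begin{prop}[Finite choice]\label{prop:choice}
$\Sigma\Ch_k\leqSW\NON$ and $\Pi\Sigma\Ch_k\equivSW\NON$ for all $k\geq2$.
\end{prop}
\begin{proof}
Index the components of an instance $p$ by the pairs $(\ell,c)$ with $\ell\in\IN$ and $c:\{0,1\}^\ell\to k$. Let $E_{\ell,c}\subsetneq k$ be the set of values excluded in component $(\ell,c)$. Given $q\nleqT p$, let $A\in2^\IN$ code the graph of $q$. We answer $c(A|_\ell)$ in component $(\ell,c)$.

Suppose that all these answers are wrong. Then for all $\ell$ the word $A|_\ell$ lies in
\[T_\ell:=\{\sigma\in\{0,1\}^\ell:c(\sigma)\in E_{\ell,c}\text{ for all }c\}.\]
These sets are uniformly c.e.\ in $p$. Also $|T_\ell|<k$, since otherwise some $c$ would map $T_\ell$ onto $k$.

Let $j:=\limsup_\ell|T_\ell|$, and choose $\ell_0$ with $|T_\ell|\leq j$ for $\ell\geq\ell_0$. The set $L:=\{\ell\geq\ell_0:|T_\ell|=j\}$ is infinite and c.e.\ in $p$. For $\ell\in L$ we can compute the full list $T_\ell$ from $p$. So $\{B\in2^\IN:(\forall\ell\in L)\;B|_\ell\in T_\ell\}$ is a $\Pi^0_1$ class relative to $p$ that contains $A$ and has at most $j$ members. Isolated members of such a class are computable in $p$. Thus $q\leqT p$, a contradiction.

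We have shown $\DIS\equivSW\Sigma\Ch_2\leqSW\Sigma\Ch_k\leqSW\NON$. Applying $\Pi$ and Fact~\ref{fact:DIS} gives the second statement.
\end{proof}

\begin{proof}[Proof of the equivalences in Theorem~\ref{thm:products}]
Proposition~\ref{prop:boxes} and idempotency give $\Sigma(\LPO^n)\leqW\Sigma(\ACC_\IN^n)$. By monotonicity, all problems between $\ACC_\IN^n$ and $\LPO^n$ have equivalent stashings.

The problem $\LLPO^n$ lies in this interval because $\ACC_\IN\leqW\LLPO\leqW\LPO$. So does $\Ch_{n+1}$. Indeed, $n$ instances of $\ACC_\IN$ exclude at most $n$ elements of $n+1$, and any remaining element solves all of them. Further, $\LPO^n$ can count the elements excluded by an instance of $\Ch_{n+1}$, after which we wait until they have appeared. Hence $\Pi\Sigma f\equivW\Pi\Sigma\Ch_{n+1}\equivW\NON$ by Proposition~\ref{prop:choice}.
\end{proof}

The first equivalence in Theorem~\ref{thm:products} cannot be made strong for $n=2$. In a strong reduction of $\Sigma(\LPO^2)$ to $\Ch_3$, fixed names of $0,1,2$ would yield at most three answers per component, and we could choose each component to have a fourth value.

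\section{Levels and Phase Transitions}\label{sec:levels}

We now prove Theorem~\ref{thm:phase} and the strictness in Theorem~\ref{thm:products}. We identify a first-order problem $f$ with the problem $x\mapsto\{y\in\Baire:y(0)\in f(x)\}$. The following sets measure how often an instance can be changed so as to refute a finite piece of output.

\begin{defi}[Refutation rank]
For $f:\In\Baire\mto\Baire$ let $R_0:=\dom(f)$. Let $R_{i+1}$ consist of those $x\in\dom(f)$ for which there is an $\ell$, called a \emph{precision}, with the following property. For every word $u$ of length $\ell$ and every $s$, there is a $y\in R_i$ that extends $x|_s$ and such that no element of $f(y)$ extends $u$.
\end{defi}

For first-order problems we can and will always use precision $1$. The next lemma is a form of the known connection between levels and mind changes \cite{Her96,Pau10}.

\begin{lem}[Levels]\label{lem:level}
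Let $f$ be a first-order problem or a function. If $R_{n+1}=\emptyset$, then $f\leqC\LPO^n$.
\end{lem}
\begin{proof}
We define relatively closed sets $\dom(f)=D_0\supseteq D_1\supseteq\dots$ such that $f$ has a continuous realizer on each $D_i\setminus D_{i+1}$, and such that $D_i\neq\emptyset$ implies $R_i\neq\emptyset$. Then $D_{n+1}=\emptyset$. Given $x$, we use $\LPO^n$ to find the largest $i$ with $x\in D_i$, and apply the corresponding realizer.

Let $f$ be first-order. Remove from $D_i$ all points with a prefix $w$ such that the points of $D_i$ extending $w$ have a common solution. Let $D_{i+1}$ be the remainder. Using the shortest such $w$ and the least common solution gives a continuous realizer on $D_i\setminus D_{i+1}$. Induction gives $D_i\In R_i$.

Let $f$ be a function. Put $E_0:=D_0$. Let $E_{i+1}$ be the set of discontinuity points of $f|_{D_i}$, and let $D_{i+1}$ be its closure in $\dom(f)$. It suffices to show $E_i\In R_i$, which we do by induction.

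For $x\in E_{i+1}$, choose $\ell$ such that $y\mapsto f(y)|_\ell$ is not constant on any neighbourhood of $x$ in $D_i$. Given $u$ of length $\ell$ and $s$, there is then a $y\in D_i$ extending $x|_s$ with $f(y)|_\ell\neq u$. If $y\notin E_i$, then $i\geq1$, and $y$ is both a continuity point of $f|_{D_{i-1}}$ and a limit of points of $E_i\In D_{i-1}$. In this case we replace $y$ by a sufficiently close point of $E_i$. So we can take $y\in E_i\In R_i$, which shows $x\in R_{i+1}$.
\end{proof}

If $R_N\neq\emptyset$, a \emph{refuter of capacity $N$} is the following device. It starts by holding a point of $R_N$. Suppose that at stage $s$ it holds $x\in R_i$, where $i\geq1$ is its remaining capacity, with precision $\ell$. It can then be \emph{challenged} with a word $u$ of length $\ell$. It responds by moving to a point $y\in R_{i-1}$ that extends $x|_s$ and has no solution extending $u$. We fix in advance the starting points, the responses as a function of $(i,x|_s,u)$, and the precisions. These are countably many data, so a single oracle can encode them.

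To build an instance of $\Sigma f$, we run one refuter for each $m\in\IN$ and keep each within its capacity. Let $x_m$ be the last point held by refuter $m$. Then $p:=\langle x_0,x_1,\dots\rangle\in\dom(\Sigma f)$, and $p|_s$ is known at the beginning of stage $s$. The next three propositions differ in how a solution $q$ of $K(p)$ is chosen. We use the notation $\kappa,h_m,H_m$ from Section~\ref{sec:game}.

\begin{prop}[Bounded rank]\label{prop:LPOn}
If $R_{n+1}\neq\emptyset$, then $\Sigma f\nleqC\LPO^n$.
\end{prop}
\begin{proof}
Suppose that $K,H$ witness a reduction, and use refuters of capacity $n+1$. At stage $s$, the word $\kappa(p|_s)$ gives a guess $q_s$ for $q:=\LPO^n(K(p))$: we treat every sequence as zero until we see otherwise. The guess changes at most $n$ times and is eventually correct. This divides the stages into at most $n+1$ intervals.

In each interval we challenge refuter $m$ at most once. We do so at the first stage $s$ at which the length of $h_m(p|_s,q_s|_s)$ reaches its precision, using the prefix of that length. If there is such a stage in the last interval, then $H_m(p,q)$ extends the last challenge. Otherwise $H_m(p,q)$ is finite. In both cases $H_m(p,q)\notin f(x_m)$.
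\end{proof}

For $f=\LPO^{n+1}$, induction shows that the tuples with at least $i$ zero sequences belong to $R_i$. If $u$ is the right answer, we make one zero sequence non-zero beyond position $s$; otherwise we keep the tuple. Hence
\begin{equation}\label{eq:strict}
\Sigma(\LPO^{n+1})\nleqC\LPO^n.
\end{equation}
Together with $\Sigma(\LPO^n)\leqW\Sigma(\LPO^{n+1})\leqW\NON$, this gives the strict chain and completes the proof of Theorem~\ref{thm:products}.

For $\NON$ we combine the refuters with Post's construction of a simple set.

\begin{prop}[Unbounded rank and non-computability]\label{prop:NON}
If $R_N\neq\emptyset$ for all $N$, then $\Sigma f\nleqC\NON$.
\end{prop}
\begin{proof}
Suppose that $K,H$ witness a reduction. Give refuter $m$ capacity $m+2$. Let $r$ be an oracle that computes $\kappa$, the $h_m$ and the data of the refuters. We enumerate a set $Q$ relative to $r$. Each refuter is either \emph{free} or has a \emph{restraint} $\rho_m$; initially all are free. Let $W^r_e$ be the $e$-th set that is c.e.\ in $r$. Stage $s$ has two steps.
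\begin{enumerate}
\item Look for the least $e\leq s$ that has not yet acted and for which $W^r_{e,s}$ contains a $z>2e$ with $z\geq\rho_m$ for all non-free $m<e$. If it exists, then $e$ \emph{acts}: put the least such $z$ into $Q$, and free every refuter $m$ with $z<\rho_m$. In any case, let $q_s$ be the current characteristic function of $Q$.
\item Consider each free $m\leq s$. If the length of $h_m(p|_s,q_s|_s)$ reaches its precision, challenge it with the prefix of that length. It is then no longer free and has restraint $\rho_m:=s$.
\end{enumerate}
Refuter $m$ can be freed only by some $e\leq m$, and each $e$ acts at most once. So it is challenged at most $m+2$ times, and its status and restraint settle.

It follows that $Q$ meets every infinite $W^r_e$. Moreover, $Q$ contains at most $e$ numbers $\leq2e$, so its complement is infinite. Hence the characteristic function $q$ of $Q$ satisfies $q\nleqT r$. The construction is computable in $r$, so $K(p)\leqT r$ and $q\in\NON(K(p))$.

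If refuter $m$ ends with restraint $s$, then $q|_s=q_s|_s$, so $H_m(p,q)$ extends its last challenge. If it ends free, then $H_m(p,q)$ is finite. Otherwise, since $q_s$ converges to $q$, step (2) would challenge it again. Thus $H_m(p,q)\notin f(x_m)$ for all $m$.
\end{proof}

For $\WKL$ we use the counting argument familiar from the proof of the low basis theorem \cite{JS72}.

\begin{prop}[Unbounded rank and Weak K\H{o}nig's Lemma]\label{prop:WKL}
Let $f$ be finite-valued or a function. If $R_N\neq\emptyset$ for all $N$, then $\Sigma f\nleqC\WKL$.
\end{prop}
\begin{proof}
Each refuter runs through \emph{options} $0,\dots,k-1$ in this order, and it may be reset to option $0$. Adopting an option involves at most one challenge and \emph{forbids} certain words.
\begin{itemize}
\item Let $f$ have values in $k\geq2$. Option $j$ challenges with the one-letter word $j$ and forbids the one-letter words $j'<k$ with $j'\neq j$.
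\item Let $f$ be a function, and put $k:=2$. When option $0$ is adopted, let $x$ be the point held, $\ell$ its precision and $u:=f(x)|_\ell$. Option $0$ makes no challenge and forbids $u$. Option $1$ challenges with $u$ and forbids all other words of length $\ell$.
\end{itemize}
In both cases the following hold.
\begin{enumerate}
\item[(a)] While an option is in force, every solution of the point held has a forbidden prefix.
\item[(b)] For every finite or infinite word, one of the $k$ options forbids none of its prefixes.
\end{enumerate}

Suppose that $K,H$ witness a reduction. Give refuter $m$ capacity $k^{m+1}$. Let $T_s$ be the set of $q\in2^\IN$ such that $\kappa(p|_s)$ does not yet show a prefix of $q$ to be outside the tree $K(p)$. These closed sets decrease. They are non-empty, since $p|_s$ extends to an instance of $\Sigma f$. Let $Z_{m,s}$ be the closed set of $q\in2^\IN$ such that $h_m(p|_s,q|_s)$ has no prefix forbidden by the current option of refuter $m$. It decreases with $s$ as long as this option stays in force.

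Initially all refuters adopt option $0$. At stage $s$, look for the least $m\leq s$ with
\[T_s\cap Z_{0,s}\cap\dots\cap Z_{m,s}=\emptyset.\]
If there is one, refuter $m$ adopts its next option, and all refuters $m'>m$ adopt option $0$ anew.

There always is a next option. Otherwise, all $k$ options of $m$ have produced an empty intersection since it last adopted option $0$. The options of the smaller refuters have not changed in that time. By monotonicity and (b), the set $T_s\cap Z_{0,s}\cap\dots\cap Z_{m-1,s}$ is then empty. This contradicts the minimality of $m$ or, for $m=0$, the fact that $T_s\neq\emptyset$.

Whenever refuter $m$ adopts an option after the initial one, the tuple of options of the refuters $0,\dots,m$ increases lexicographically. So it adopts at most $k^{m+1}$ options, stays within its capacity, and settles.

For each $m$, the displayed intersection is therefore eventually non-empty and decreasing in $s$. By compactness there is a path $q$ through $K(p)$ such that, for every $m$, the word $H_m(p,q)$ has no prefix forbidden by the final option of $m$. By (a), $H_m(p,q)\notin f(x_m)$ for all $m$.
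\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
If $f$ is continuous, then so are $\Sigma f$ and $\Pi\Sigma f$, whereas $\DIS$ and $\NON$ are not.

If $f$ is discontinuous, then $R_1\neq\emptyset$ by Lemma~\ref{lem:level}, and this gives $\ACC_\IN\leqC f$ (compare \cite{PS24}). Indeed, take a refuter of capacity $1$ and precision $\ell$, and identify $\IN$ with $\IN^\ell$. If the instance of $\ACC_\IN$ excludes $u$, challenge with $u$. For every solution $y$ of the final point, $y|_\ell$ is not excluded. Hence $\DIS\leqC\Sigma f$ and $\NON\leqC\Pi\Sigma f$ for discontinuous $f$.

If $f\leqC\LPO$, then $\Sigma f\leqC\DIS$. If $\Sigma f\leqC\DIS\leqC\LPO$, then $R_2=\emptyset$ by Proposition~\ref{prop:LPOn}, so $f\leqC\LPO$ by Lemma~\ref{lem:level}. This proves (1).

If $f$ has finite level, then $\Sigma f\leqC\Pi\Sigma f\leqC\NON\leqC\WKL$ by Theorem~\ref{thm:products}. If not, then all $R_N$ are non-empty by Lemma~\ref{lem:level}. Propositions~\ref{prop:NON} and~\ref{prop:WKL} now give (2) and (3).
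\end{proof}

So for a function or a finite-valued problem $f$ there are just three possibilities: $\Pi\Sigma f$ is continuous, it is topologically equivalent to $\NON$, or it is not even below $\WKL$. The next corollary shows that this trichotomy does not extend to all first-order problems. It also shows that Theorem~\ref{thm:products} does not extend to unbounded products.

\begin{cor}[Unbounded products]
$\Sigma(\LPO^*)\nleqC\WKL$, whereas $\Pi\Sigma(\LLPO^*)\leqW\WKL$ and $\Sigma(\LLPO^*)\nleqC\NON$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:products} and \eqref{eq:strict}, neither the function $\LPO^*$ nor the first-order problem $\LLPO^*$ has finite level. Apply Lemma~\ref{lem:level} and Propositions~\ref{prop:WKL} and~\ref{prop:NON}. The reduction holds because $\Pi(\LLPO^*)\equivW\Pi\LLPO\equivW\WKL$.
\end{proof}

Let $\NLIM_\IN^{\leq2}$ be the restriction of $\NLIM_\IN$ to sequences that change their value at most twice. This problem marks the exact point at which first-order problems cease to stash to $\DIS$.

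\begin{cor}[The least problem beyond the transition]\label{cor:least}
For first-order $f$ we have $\Sigma f\nleqC\DIS\iff\NLIM_\IN^{\leq2}\leqC f$.
\end{cor}
\begin{proof}
For $\NLIM_\IN^{\leq2}$, the sequences with at most one change lie in $R_1$, and the constant ones lie in $R_2$. Proposition~\ref{prop:LPOn} and monotonicity give ``$\Leftarrow$''.

Conversely, if $\Sigma f\nleqC\DIS$, then $f\nleqC\LPO$, so $f$ has a refuter of capacity $2$. Given a sequence $a$, let $\iota:\IN\to\IN\setminus\{a(0)\}$ be the increasing bijection. Whenever $a$ changes its value to some $\iota(j)$, challenge with $j$. The final point depends continuously on $a$, and $\iota$ maps each of its solutions to a number different from $\lim a$.
\end{proof}

\section{The Non-Majorization Problem}\label{sec:NMAJ}

Given $\langle i,a\rangle$, the \emph{non-majorization problem} $\NMAJ$ asks for a $y\in\Baire$ such that, for some $t$, the value $\varphi^a_i(t)$ is undefined or less than $y(t)$. Here $\varphi^a_i$ is the $i$-th partial function computable in $a$. Brattka proved $\Sigma\NMAJ\equivW\DIS$ and asked whether this equivalence is strong \cite[Question~6.4]{Bra21}. It is not, even in the topological sense.

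\begin{prop}[Non-majorization]
$\Sigma\NMAJ\nleq_{\mathrm{sW}}^*\NON$. In particular, $\Sigma\NMAJ\not\equivSW\DIS$.
\end{prop}
\begin{proof}
Suppose that $K,H$ witness a strong reduction. The words $H_m(q)$ then depend on $q$ only. Let $\mu$ be the uniform measure on $2^\IN$. For all $m,t$, choose $a_m(t)$ so large that
\[\mu\{q\in2^\IN:H_m(q)(t)\text{ exists and exceeds }a_m(t)\}\leq2^{-m-t-3}.\]
Let $i$ satisfy $\varphi_i^a=a$ for all $a$, and let $p$ be the instance with components $\langle i,a_m\rangle$.

The union of the displayed sets has measure at most $1/2$. Hence some $q\nleqT K(p)$ lies outside it. Every infinite $H_m(q)$ is majorized by $a_m$, so no component is solved. This is a contradiction. The second statement follows from $\DIS\leqSW\NON$.
\end{proof}

\section{Conclusions}

For Borel problems, stashing preserves all upper bounds by Borel functions, and the three parallelizable vertices of a pentagon share their bounds of this kind. This determines the fibre of stashing over $\Sigma g$ for every Borel function $g$, and in particular over $\DIS$.

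We have determined the fibre of $\Pi\Sigma$ over $\NON$ only among first-order problems and functions. Finite level is not the right condition in general, since $\NON$ lies in this fibre and does not have finite level. We leave the general case open.

\begin{qu}
Let $f$ be a Borel problem with $\Sigma f\leqC\NON$. Is $f\leqC\NON\times\LPO^n$ for some $n$?
\end{qu}

\end{document}
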